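\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\KM}{\it KM}

\begin{document}

\title{An ample excess lemma for random paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points visited by the Martin-L\"of random paths of a computable Markov process. A point $x$ is visited by some random path if and only if almost every path conditioned to pass through $x$ is random, if and only if $x$ is energy random, if and only if the forward and backward Green potentials of the universal integrable test are both finite at $x$. Neither symmetry nor a transition density is assumed. The Ample Excess Lemma and the theorem of Miller and Rute on energy randomness are special cases. We obtain explicit complexity criteria for dynamical coin tossing and for the graph of Brownian motion, and we show that the forward potential alone does not suffice.
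\end{abstract}

\maketitle

%%%%%%%%
\section{Introduction}
%%%%%%%%

A Martin-L\"of random path of a stochastic process has all of the effective almost sure properties of the process, but the individual points on it can be far from random. This has mostly been examined for Brownian motion, whose random paths were introduced by Asarin and Pokrovskii \cite{AP} and studied by Fouch\'e \cite{F}. Kjos-Hanssen and Nerode \cite{KN} investigated the effective dimension of the points on such paths. Allen, Bienvenu, and Slaman \cite{ABS} proved that a positive real is a zero of some random path if its effective dimension is above $1/2$, and of none if it is below $1/2$. They asked for an exact criterion in terms of complexity.

Exact criteria require potential theory. Diamondstone and Kjos-Hanssen \cite{DK} call a sequence \emph{$s$-energy random} if it is random for a measure of finite Riesz $s$-energy. They showed that every $\log_2(3/2)$-energy random sequence belongs to a random closed set in the sense of \cite{BBCDW}. Rute \cite{R} announced the converse, together with similar results for some sets associated with Brownian motion. Miller and Rute \cite{MR} then proved, for computable $s\in(0,1)$, that $x\in2^\omega$ is $s$-energy random if and only if
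\begin{equation}\label{eq:MR}
\sum_{n\in\omega}2^{sn-\KM(x\uh n)}<\infty,
\end{equation}
where $\KM=-\log_2\bM$ and $\bM$ is the universal left-c.e.\ semimeasure. They observed that this sum is formally a potential of $\bM$, took this as a sign of a wider connection between potential theory and algorithmic information, and asked what such a potential means.

These results concern kernels that depend only on the distance between two points, and the proof of \eqref{eq:MR} rests on a recursion for capacities on the binary tree. They do not apply to the graph of Brownian motion, to a general L\'evy process, or to a sequence of bits that are independently retossed. Our purpose is to give a criterion for Markov processes in general.

Consider a computable Markov process with law $\PP$ and finite expected lifetime $\zeta$. The precise hypotheses are in Definition~\ref{def:process}. The main one is that the law $\PP^x$ of a path conditioned to pass through $x$ is computable from $x$, for $x$ in an open set $E$. Let $m$ be the expected occupation measure of the process, let $\bt$ be the universal integrable test for $m$, and put
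\[
G\bt(x)=\EE^x\int_0^\zeta \bt(X_s)\,ds.
\]
This is the sum of a forward and a backward Green potential, one for the time after the visit to $x$ and one for the time before it.

\begin{thm}\label{thm:main}
For a computable Markov process and a point $x\in E$, the following are equivalent.
\begin{enumerate}
\item\label{it:visit} Some Martin-L\"of random path visits $x$.
\item\label{it:ae} $\PP^x$-almost every path is Martin-L\"of random for $\PP$.
\item\label{it:energy} $x$ is random for a measure of finite energy.
\item\label{it:pot} $G\bt(x)<\infty$.
\end{enumerate}
Moreover, let $d(x)$ be the least randomness deficiency of a path that visits $x$, and let $p(x)=\log_2(2+G\bt(x))$. When these conditions hold,
\begin{equation}\label{eq:quant}
p(x)-2\log_2p(x)-O(1)\leq d(x)\leq p(x)+O(1),
\end{equation}
with constants that do not depend on $x$.
\end{thm}

For the Brownian examples announced by Rute, the equivalence of \eqref{it:visit} and \eqref{it:energy} should be credited to him. We comment on three aspects of the theorem.

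First, \eqref{it:pot} is a condition on prefix-free complexity $K$. On Cantor space it reads
\begin{equation}\label{eq:series}
\sum_{\sigma\in2^{<\omega}}2^{-K(\sigma)}\,
\frac{\EE^x(\text{time spent in }[\sigma])}{\EE(\text{time spent in }[\sigma])}<\infty.
\end{equation}
For a process that never moves, this is the condition $\sum_n2^{n-K(x\uh n)}<\infty$ of the Ample Excess Lemma \cite{G80,MY}. A hierarchical jump process yields the theorem of Miller and Rute, without their amicability hypothesis (Corollary~\ref{cor:MR}). Other processes give criteria that involve strings near $x$ as well as its prefixes. We work these out for dynamical coin tossing (Corollary~\ref{cor:coins}) and for the pairs $(\tau,x)$ such that $B(\tau)=x$ for some random Brownian path $B$ (Corollary~\ref{cor:graph}).

Second, \eqref{eq:quant} says what the potential means. Up to a logarithmic error, its logarithm is the amount of randomness that a path must give up in order to pass through $x$. Proposition~\ref{prop:semi} shows that this also holds for the potential of $\bM$, and so for the sum in \eqref{eq:MR}.

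Last, the implication from \eqref{it:pot} to \eqref{it:visit} is an effective form of Evans's theorem \cite{Ev}, which produces a potential that is infinite on a given polar set. Classically, the forward potential is enough for this. Effectively, it is not.

\begin{thm}\label{thm:oneway}
For the stable subordinator of index $1/2$ on the circle, there is a point that is visited by no Martin-L\"of random path, but at which the forward potential of $\bt$ is finite.
\end{thm}

%%%%%%%%
\section{Effective randomness}
%%%%%%%%

We refer to \cite{G05,HR1} for randomness on computable metric spaces. An \emph{integrable test} for a computable finite measure is a nonnegative lower semicomputable function with finite integral. There is a \emph{universal} one, which dominates every other up to a multiplicative constant, and a point is \emph{Martin-L\"of random} when the universal test is finite there.

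For noncomputable measures we use uniform tests \cite{G05,HR1}. On Cantor space these give the same notion as using the measure as an oracle \cite{DM}. There are sets $U_k^\mu$, effectively open jointly in the point and in the measure $\mu$ of mass at most $1$, such that $\mu(U^\mu_k)\leq2^{-k}$ and $\bigcap_kU^\mu_k$ is the set of points that are not $\mu$-random. (Any missing mass can be placed on an extra isolated point.)

Our state space $S$ is a computable metric space whose closed balls are uniformly effectively compact, such as $2^\omega$, $\R^d$, or a torus. For open $U\subseteq S$, let $C_c(U)$ consist of the continuous functions with compact support in $U$, and let $C_c^+(U)$ consist of the nonnegative ones. A \emph{basic function} is a maximum of finitely many, possibly no, functions $q\max(0,r-\operatorname{dist}(\cdot,a))$, where $q,r>0$ are rational and $a$ is an ideal point. It is \emph{supported in $U$} if the corresponding closed balls lie in $U$. For effectively open $U$, this is a c.e.\ condition. Each $h\in C^+_c(U)$ is a uniform limit of basic functions supported in a fixed compact subset of $U$. Each nonnegative lower semicomputable function is the limit of a computable increasing sequence of basic functions.

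A \emph{path} is a pair $\gamma=(\zeta,w)$, where $\zeta\geq0$ is its lifetime and $w\colon[0,1]\to S$ is right-continuous with left limits. Its position at time $s<\zeta$ is $X_s=w(s/\zeta)$. With the complete Skorokhod metric \cite{Bi}, the paths form a complete computable metric space $\Gamma$. For continuous processes one may use the uniform metric instead. Let $Z(\gamma)$ be the closure of $w([0,1))$. We say that $\gamma$ \emph{visits} the points of $Z(\gamma)$. Write
\[
\ell(f)=\int_0^\zeta f(X_s)\,ds.
\]
The function $\operatorname{dist}(x,Z(\gamma))$ is computable. The function $\ell(f)$ is continuous on $\Gamma$ if $f$ is bounded and continuous, and it is computable if $f$ is basic.

\begin{defn}\label{def:process}
A \emph{computable Markov process} consists of a probability measure $\PP$ on $\Gamma$ and an effectively open set $E\subseteq S$ with the following properties.
\begin{enumerate}
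\item[(a)] $\PP$ and $\EE\zeta$ are computable, and $\zeta>0$ almost surely. The \emph{occupation measure} $m$, given by $\int f\,dm=\EE\ell(f)$, is positive on nonempty open subsets of $E$.
\item[(b)] There is a measurable family of laws $\PP_x$, for $x\in S$, with the Markov property: under $\PP$ and under each $\PP_x$, given the path up to time $s$ and that $s<\zeta$, the rest of the path has law $\PP_{X_s}$. For $x\in E$ we have $\PP_x(X_0=x,\ \zeta>0)=1$, and both $\PP_x$ and $\EE_x\zeta<\infty$ depend continuously on $x\in E$.
\item[(c)] There are laws $\PP^x$, for $x\in E$, such that $\PP^x(x\in Z)=1$ and
\begin{equation}\label{eq:palm}
\EE[F\,\ell(h)]=\int h(x)\,\EE^x[F]\,dm(x)
\end{equation}
for all Borel $F\geq0$ on $\Gamma$ and all Borel $h\geq0$ vanishing off $E$. Both $\PP^x$ and $\EE^x\zeta<\infty$ are computable from $x\in E$.
\end{enumerate}
\end{defn}

Thus $\PP_x$ describes a path that starts at $x$, and $\PP^x$ a path that passes through $x$. A process with infinite lifetime can be killed at an exponential time, and a time-inhomogeneous process can be replaced by its graph. Examples are given in Section~\ref{sec:app}.

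Fix a computable Markov process. By (a), $m$ is a computable finite measure. Let $\bt$ be a universal integrable test for $m$. Let $\bT\geq1$ be one for $\PP$, with $\EE\bT\leq2$. The \emph{deficiency} of $\gamma$ is $\log_2\bT(\gamma)$. Define
\[
\bT_*(x)=\inf\{\bT(\gamma)\colon x\in Z(\gamma)\},\qquad \Cp(A)=\PP(Z\cap A\neq\emptyset).
\]
We call $x$ \emph{visited} if $\bT_*(x)<\infty$. This is condition \eqref{it:visit} of Theorem~\ref{thm:main}, and $d(x)=\log_2\bT_*(x)$. The next lemma is a quantitative form of Rute's idea \cite{R} of testing randomness with a capacity. It uses only the computability of $\PP$.

\begin{lem}\label{lem:tests}\
\begin{enumerate}
\item[(i)] For rational $c$, the set $\{x\colon\bT_*(x)>c\}$ is effectively open, uniformly in $c$, and has capacity at most $\PP(\bT>c)$.
\item[(ii)] Let $A_k$ be uniformly effectively open and let $w_k\geq0$ be uniformly left-c.e. If $\sum_kw_k\Cp(A_k)<\infty$, then $\sum_kw_k\one_{A_k}\leq C\,\bT_*$ for some constant $C$.
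\end{enumerate}
\end{lem}
\begin{proof}
On a complete computable probability space, the sets $\{\bT\leq c\}$ are uniformly effectively compact \cite{HR2}. So the infimum defining $\bT_*(x)$ is attained when it is finite. Hence $\bT_*(x)>c$ if and only if $\operatorname{dist}(x,Z(\gamma))>0$ for all $\gamma\in\{\bT\leq c\}$, which is an effectively open condition on $x$. A path that visits such a point has $\bT>c$. This proves (i).

For (ii), the function $\sum_kw_k\one\{Z\cap A_k\neq\emptyset\}$ is an integrable test, so it is at most $C\bT$. On a path that visits $x$, it is at least $\sum_kw_k\one_{A_k}(x)$.
\end{proof}

%%%%%%%%
\section{Energy randomness}
%%%%%%%%

Write $\ip hf=\int hf\,dm$. Define the \emph{forward potential} and the \emph{two-sided potential} of $f$ by
\[
Rf(x)=\EE_x\ell(f)\quad(x\in S),\qquad Gf(x)=\EE^x\ell(f)\quad(x\in E).
\]

\begin{lem}\label{lem:basic}
Let $f\geq0$ be bounded and continuous. Then $Rf$ and $Gf$ are continuous on $E$, and $Gf\geq Rf$ there. If $f$ is basic, then $Gf$ is computable on $E$, uniformly in $f$. For $h\in C_c^+(E)$,
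\begin{equation}\label{eq:form}
\ip h{Gf}=\EE[\ell(h)\ell(f)]=\ip h{Rf}+\ip{Rh}f.
\end{equation}
\end{lem}
\begin{proof}
We may assume that $f\leq1$. The functions $\ell(f)$ and $\ell(1-f)$ are nonnegative and continuous, so their $\PP^x$-expectations are lower semicontinuous in $x$. The sum of these expectations is $\EE^x\zeta$, which is continuous, so both are continuous. The same argument applies to $\PP_x$, and its effective version gives the computability of $Gf$.

The first equality in \eqref{eq:form} is \eqref{eq:palm}. For the second, split $\iint h(X_s)f(X_{s'})\,ds\,ds'$ according to whether $s<s'$, and apply the Markov property at the earlier time. It follows that $\ip h{Gf-Rf}\geq0$ for every $h\in C_c^+(E)$. Since $Gf-Rf$ is continuous and $m$ has full support in $E$, we get $Gf\geq Rf$.
\end{proof}

The \emph{backward potential} is $\hat Rf=Gf-Rf$. We extend it to lower semicontinuous $f\geq0$ by monotone limits. Note also that $G\bt$ is lower semicomputable on $E$. By \eqref{eq:form}, the form $\ip h{Gf}$ is symmetric and positive semidefinite on $C_c(E)$. This lets us define energy even when $G$ has no kernel.

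\begin{defn}
The \emph{energy} of a finite measure $\mu$ with compact support in $E$ is
\[
I(\mu)=\sup\Big\{2\int Gf\,d\mu-\ip f{Gf}\colon f\in C_c(E)\Big\}.
\]
A point is \emph{energy random} if it is $\mu$-random for some such $\mu$ with $I(\mu)<\infty$.
\end{defn}

Completing the square shows that $I(h\cdot m)=\ip h{Gh}$ for $h\in C_c^+(E)$. Replacing $f$ by its multiples shows that, when $I(\mu)<\infty$,
\begin{equation}\label{eq:CS}
\Big(\int Gf\,d\mu\Big)^2\leq I(\mu)\ip f{Gf}.
\end{equation}

%%%%%%%%
\section{Capacity}
%%%%%%%%

Let $U\subseteq E$ be open. Call $h\in C_c^+(U)$ \emph{admissible for $U$} if $Rh\leq1$ everywhere and $\int h\,dm\leq\Cp(U)$. By \eqref{eq:form}, such a function satisfies
\begin{equation}\label{eq:adm}
\ip h{Gh}=2\ip h{Rh}\leq2\int h\,dm.
\end{equation}
Admissible functions take the place of equilibrium measures. The construction below goes back to Hunt \cite{H}.

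\begin{lem}\label{lem:equil}
Let $U\subseteq E$ be open.
\begin{enumerate}
\item[(i)] If $A\subseteq U$ is compact, then some admissible $h$ has $Rh>1/2$ on $A$.
\item[(ii)] $\Cp(U)=\sup\{\int h\,dm\colon h\text{ is admissible for }U\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $A$, choose $q\in C_c^+(U)$ that is positive on $A$. For $\lambda>0$, put
\[
u_\lambda(x)=1-\EE_xe^{-\lambda\ell(q)},\qquad h_\lambda=\lambda q\,(1-u_\lambda).
\]
Then $u_\lambda$ is continuous on $E$, so $h_\lambda\in C_c^+(U)$. For every path,
\[
1-e^{-\lambda\ell(q)}=\int_0^\zeta\lambda q(X_s)\exp\Big(-\lambda\int_s^\zeta q(X_r)\,dr\Big)\,ds.
\]
Take expectations under $\PP_x$ and under $\PP$, using the Markov property at time $s$. This gives
\[
Rh_\lambda=u_\lambda\leq1\qquad\text{and}\qquad\int h_\lambda\,dm=\EE\big(1-e^{-\lambda\ell(q)}\big)\leq\Cp(U).
\]
So $h_\lambda$ is admissible. By right-continuity, a path with $\zeta>0$ that visits $A$ has $\ell(q)>0$. Hence, as $\lambda\to\infty$, the function $u_\lambda$ increases to $1$ on $A$, uniformly by Dini's theorem. Likewise $\lim_\lambda\int h_\lambda\,dm\geq\Cp(A)$. Since $U$ is an increasing union of compact sets, both claims follow.
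\end{proof}

\begin{lem}\label{lem:ineq}\
\begin{enumerate}
\item[(i)] If $U\subseteq E$ is open and $f\in C_c^+(U)$, then $(\int f\,dm)^2\leq\Cp(U)\ip f{Gf}$.
\item[(ii)] If $f\geq0$ is lower semicontinuous and $\lambda>0$, then
\[
\Cp\{x\in E\colon Gf(x)>\lambda\}\leq\frac4\lambda\int f\,dm.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $\ell(f)=0$ unless $Z$ meets $U$, part (i) is the Cauchy--Schwarz inequality.

For (ii), monotone convergence lets us assume that $f$ is bounded and continuous. It is enough to show that the open sets $U=\{x\in E\colon Rf(x)>a\}$ and $\hat U=\{x\in E\colon\hat Rf(x)>a\}$ each have capacity at most $a^{-1}\int f\,dm$, and then to take $a=\lambda/2$.

Let $\sigma_n$ be the first multiple of $2^{-n}$ at which the path is in $U$. By the Markov property,
\[
\int f\,dm\geq\EE[Rf(X_{\sigma_n});\,\sigma_n<\zeta]\geq a\,\PP(\sigma_n<\zeta).
\]
By right-continuity, $\PP(\sigma_n<\zeta)\to\Cp(U)$. Next, if $h$ is admissible for $\hat U$, then \eqref{eq:form} gives
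\[
a\int h\,dm\leq\ip h{\hat Rf}=\ip{Rh}f\leq\int f\,dm.
\]
Now apply Lemma~\ref{lem:equil}(ii).
\end{proof}

We can already show that the first three conditions of Theorem~\ref{thm:main} are equivalent. The next proof adapts that of \cite[Theorem~4.7]{MR}, which is due to Rute. Its compactness argument originates with Levin; see \cite{BGHRS,Re}.

\begin{prop}\label{prop:energy}
A point $x\in E$ is visited if and only if it is energy random.
\end{prop}
\begin{proof}
Suppose that $x$ is not visited. Then it belongs to each of the effectively open sets $U_k=E\cap\{\bT_*>4^k\}$, and $\Cp(U_k)\leq2\cdot4^{-k}$. Let $I(\mu)<\infty$. For compact $A\subseteq U_k$, take $h$ from Lemma~\ref{lem:equil}(i). By \eqref{eq:CS} and \eqref{eq:adm},
\[
\tfrac12\mu(A)\leq\int Gh\,d\mu\leq\big(2I(\mu)\Cp(U_k)\big)^{1/2}.
\]
So $\mu(U_k)\leq4I(\mu)^{1/2}2^{-k}$, and $x$ is not $\mu$-random.

Conversely, suppose that $x$ is not energy random. Choose a rational open ball $B\ni x$ such that the corresponding closed ball $\bar B$ lies in $E$. Let $\mathcal M$ be the class of measures on $\bar B$ with mass at most $1$ and energy at most $2$. In the definition of energy, it suffices to use differences of basic functions supported in $E$. So $\mathcal M$ is effectively compact, and the sets
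\[
V_k=B\cap\bigcap_{\mu\in\mathcal M}U_k^\mu
\]
are uniformly effectively open. They all contain $x$. If $h$ is admissible for $V_k$, then $\mu=h\cdot m$ belongs to $\mathcal M$ by \eqref{eq:adm}, and so $\int h\,dm\leq\mu(U_k^\mu)\leq2^{-k}$. Hence $\Cp(V_k)\leq2^{-k}$, and $\bT_*(x)=\infty$ by Lemma~\ref{lem:tests}(ii).
\end{proof}

\begin{prop}\label{prop:ae}
A point $x\in E$ is visited if and only if $\PP^x(\bT<\infty)=1$.
\end{prop}
\begin{proof}
One direction holds because $\PP^x(x\in Z)=1$. For the other, consider the uniformly effectively open sets
\[
W_k=\{x\in E\colon\PP^x(\bT>16^k)>2^{-k}\}.
\]
If $h$ is admissible for $W_k$, then \eqref{eq:palm} and \eqref{eq:adm} give
\[
2^{-k}\int h\,dm\leq\EE[\ell(h);\,\bT>16^k]\leq(2\cdot16^{-k})^{1/2}\Big(2\int h\,dm\Big)^{1/2}.
\]
Hence $\Cp(W_k)\leq4^{1-k}$. By Lemma~\ref{lem:tests}(ii), a visited point $x$ lies in only finitely many $W_k$. Therefore $\PP^x(\bT=\infty)\leq2^{-k}$ for all large $k$.
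\end{proof}

%%%%%%%%
\section{How effective is Evans's theorem?}
%%%%%%%%

Given an effectively open set $U$, we want a lower semicomputable function with small integral whose potential is large on $U$. As Miller and Rute point out, equilibrium measures do not increase with the set: when more of $U$ appears, mass moves away from the part that was seen earlier. A lower semicomputable function cannot take mass back.

We use a greedy rule, adding mass only where the potential is still small. This bounds the interaction of each new piece of mass with all earlier pieces. Because $G$ is symmetric, that is enough to bound the total energy. A similar passage from an ordered sum to a symmetric one appears in the work of Benjamini, Pemantle, and Peres \cite{BPP} on hitting probabilities. There the order is that of time along a path. Here it is the order of enumeration.

\begin{thm}\label{thm:evans}
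Uniformly in an effectively open set $U\subseteq E$, there is a lower semicomputable $f\geq0$ such that $Gf>1$ on $U$ and $\int f\,dm\leq9\Cp(U)$.
\end{thm}
\begin{proof}
Write $U$ as the union of a computable increasing sequence of effectively compact sets $A_n$. Let $f_0=0$. Given $f_n$, search for a basic function $h$ supported in $U$ such that
\begin{enumerate}
\item[(a)] $G(f_n+h)>1$ on $A_n$, and
\item[(b)] $h$ is the empty maximum $0$, or else $2\ip h{Gf_n}+\ip h{Gh}<9\int h\,dm$.
\end{enumerate}
These conditions are c.e.\ by Lemma~\ref{lem:basic}. When such an $h$ is found, let $f_{n+1}=f_n+h$.

We claim that the search succeeds. If $Gf_n>1$ on $A_n$, then $h=0$ works. Otherwise $A=A_n\cap\{Gf_n\leq1\}$ is a nonempty compact subset of the open set $W=U\cap\{Gf_n<2\}$. By Lemma~\ref{lem:equil}(i), there is an $h_0$ that is admissible for $W$ and has $Rh_0>1/2$ on $A$. Let $h=2h_0$. Then $Gh\geq Rh>1$ on $A$, so (a) holds. Since $h$ is supported in $W$, we have $2\ip h{Gf_n}\leq4\int h\,dm$. By \eqref{eq:adm}, we have $\ip h{Gh}\leq4\int h\,dm$. Finally $\int h\,dm>0$, so the inequality in (b) holds.

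This $h$ need not be basic. But the inequalities are strict, and $|Gh(x)-Gh'(x)|\leq\|h-h'\|_\infty\,\EE^x\zeta$, where $\EE^x\zeta$ is bounded on compact subsets of $E$. So they also hold for a close enough basic approximation to $h$. This proves the claim.

By the symmetry of $G$, the expression $2\ip h{Gf_n}+\ip h{Gh}$ is equal to $\ip{f_{n+1}}{Gf_{n+1}}-\ip{f_n}{Gf_n}$. Summing (b) over the stages gives $\ip{f_n}{Gf_n}\leq9\int f_n\,dm$. By Lemma~\ref{lem:ineq}(i),
\[
\Big(\int f_n\,dm\Big)^2\leq9\Cp(U)\int f_n\,dm.
\]
So $f=\sup_nf_n$ is as required.
\end{proof}

%%%%%%%%
\section{Characterizing the visited points}
%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions \eqref{it:visit}, \eqref{it:ae}, and \eqref{it:energy} are equivalent by Propositions~\ref{prop:energy} and~\ref{prop:ae}. It remains to compare $\bT_*$ with $G\bt$.

For each $k\geq0$, apply Theorem~\ref{thm:evans} to $E\cap\{\bT_*>2^k\}$ to get a function $g_k$. Let $g=\sum_k2^kg_k$. By Lemma~\ref{lem:tests}(i),
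\[
\int g\,dm\leq9\sum_k2^k\,\PP(\bT>2^k)\leq18\,\EE\bT.
\]
So $g$ is an integrable test, and $g\leq C\bt$ for some $C$. For $x\in E$, we conclude that
\begin{equation}\label{eq:one}
\bT_*(x)>2^k\implies C\,G\bt(x)>2^k.
\end{equation}

In the other direction, the sets $A_k=\{x\in E\colon G\bt(x)>2^k\}$ are uniformly effectively open, and $\Cp(A_k)=O(2^{-k})$ by Lemma~\ref{lem:ineq}(ii). Apply Lemma~\ref{lem:tests}(ii) with $w_k=2^k/k^2$ for $k\geq1$. This gives a constant $C'$ such that
\begin{equation}\label{eq:two}
G\bt(x)>2^k\implies C'\,\bT_*(x)\geq2^k/k^2.
\end{equation}
Together, \eqref{eq:one} and \eqref{eq:two} give the equivalence of \eqref{it:visit} and \eqref{it:pot}, as well as \eqref{eq:quant}.
\end{proof}

For the rest of this section, let $E=S=2^\omega$. Then, up to constant factors,
\begin{equation}\label{eq:gacs}
\bt=\sum_{\sigma}2^{-K(\sigma)}\,\frac{\one_{[\sigma]}}{m[\sigma]}.
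\end{equation}
This is G\'acs's formula \cite{G80}. Indeed, the right side is an integrable test. Conversely, an integrable test has the form $\sum_\sigma a_\sigma\one_{[\sigma]}$ with $a_\sigma$ uniformly left-c.e., and the coding theorem gives $a_\sigma m[\sigma]=O(2^{-K(\sigma)})$. Applying $G$ to \eqref{eq:gacs} turns condition \eqref{it:pot} into \eqref{eq:series}.

\subsection*{The potential of a semimeasure}

Suppose that there is a symmetric lower semicomputable kernel $r$ such that $Rf(x)=\int r(x,y)f(y)\,dm(y)$ for all $x$ and all $f\geq0$. Then $G=2R$ by Lemma~\ref{lem:basic}. Write $R\mu(x)=\int r(x,y)\,d\mu(y)$. A semimeasure leaves the location of some of its mass undecided, so we define its potential by the least favorable decision:
\[
R\bM(x)=\inf_{\mu\in\mathcal N}R\mu(x),\qquad\mathcal N=\{\mu\colon\mu(2^\omega)\leq1\text{ and }(\forall\sigma)\ \mu[\sigma]\geq\bM(\sigma)\}.
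\]

\begin{prop}\label{prop:semi}
Under these assumptions, Theorem~\ref{thm:main}, including \eqref{eq:quant}, holds with $R\bM$ in place of $G\bt$.
\end{prop}
\begin{proof}
The measure $\bt\cdot m$ is left-c.e., so there is a constant $C$ such that $\bt\cdot m\leq C\mu$ for all $\mu\in\mathcal N$. Hence $G\bt\leq2C\,R\bM$, and \eqref{eq:one} holds for $R\bM$ with a new constant.

The class $\mathcal N$ is nonempty and effectively compact, so $R\bM$ is lower semicomputable. Fix $\mu\in\mathcal N$. If $h$ is admissible for $\{R\bM>\lambda\}$, then
\[
\lambda\int h\,dm\leq\ip h{R\mu}=\int Rh\,d\mu\leq1.
\]
So $\Cp\{R\bM>\lambda\}\leq1/\lambda$, and \eqref{eq:two} follows for $R\bM$ as before.
\end{proof}

%%%%%%%%
\section{Applications}\label{sec:app}
%%%%%%%%

\subsection*{L\'evy processes}

Let $E=S$ be a torus, or $2^\omega$ with bitwise addition. Let $L$ be a L\'evy process on $S$ with $L_0=0$. Put $X_s=X_0+L_s$, where $X_0$ is uniformly distributed, and let $\zeta$ be exponential with mean $1$. Here $X_0$, $L$, and $\zeta$ are independent. Assume that the resulting law $\PP$ is computable. This holds for the examples below, which are effective uniform limits in probability of computable compound Poisson processes.

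Then $m$ is Haar measure and $\PP_x$ is the law of $x+L$ up to time $\zeta$. For each $\tau$, the point $X_\tau$ is uniformly distributed and independent of $(L,\zeta)$. So \eqref{eq:palm} holds with
\[
\EE^x[F]=\EE\int_0^\zeta F(x+X-X_\tau)\,d\tau.
\]
These laws are computable from $x$, and $\EE^x\zeta=2$. Thus Definition~\ref{def:process} is satisfied, and
\[
Rf(x)=\int_0^\infty e^{-s}\,\EE f(x+L_s)\,ds,\qquad\hat Rf(x)=\int_0^\infty e^{-s}\,\EE f(x-L_s)\,ds.
\]

\begin{cor}\label{cor:levy}
A point $x$ is visited by a Martin-L\"of random path of a computable L\'evy process on $S$ if and only if
\[
\int_0^\infty e^{-s}\,\EE\big[\bt(x+L_s)+\bt(x-L_s)\big]\,ds<\infty.
\]
\end{cor}

\begin{rem}
The choice of lifetime does not matter. Let $\Cp_n$ be the capacity for the fixed lifetime $n\geq1$. By stationarity, $e^{-n}\Cp_n\leq\Cp\leq2\Cp_1\leq2\Cp_n$. So Lemma~\ref{lem:tests} shows that the same points are visited.
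\end{rem}

\subsection*{\texorpdfstring{\boldmath$f$}{f}-energy randomness}

Let $f\colon\omega\to[0,\infty)$. Miller and Rute call $x\in2^\omega$ \emph{$f$-energy random} if it is random for a measure $\mu$ with $\sum_\sigma f(|\sigma|)\mu[\sigma]^2<\infty$. They proved the next result under the additional hypothesis that $f$ is amicable \cite[Theorem~6.1]{MR}.

\begin{cor}\label{cor:MR}
Assume that $f$ is computable and has infinite support, and that $\sum_nf(n)2^{-n}$ is computable. Then $x$ is $f$-energy random if and only if
\[
\sum_{n\in\omega}f(n)2^{-\KM(x\uh n)}<\infty.
\]
\end{cor}
\begin{proof}
Scale $f$ so that the numbers $w_n=f(n)2^{-n}$ sum to $1$. Define a computable nondecreasing sequence by $1/(1+a_j)=\sum_{n>j}w_n$ for $j\geq-1$, so that $a_{-1}=0$. Consider the L\'evy process that, for each $j\geq0$, replaces all bits in positions $j$ and above by fresh random bits at rate $a_j-a_{j-1}$. (For processes of this kind, see \cite{SE}.)

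A Walsh character whose last bit is in position $j$ decays at rate $a_j$, so $R$ multiplies it by $\sum_{n>j}w_n$. Therefore $R=\sum_nw_n\Pi_n$, where $\Pi_n$ is conditional expectation given the first $n$ bits. In other words, $R$ has the kernel
\[
r(x,y)=\sum_nf(n)\one\{x\uh n=y\uh n\}.
\]
Expanding in characters gives $I(\mu)=2\sum_\sigma f(|\sigma|)\mu[\sigma]^2$. So energy randomness for this process is $f$-energy randomness.

Clearly $R\bM(x)\geq\sum_nf(n)\bM(x\uh n)$. Equality holds because some $\mu\in\mathcal N$ has $\mu[x\uh n]=\bM(x\uh n)$ for all $n$. To build it, give the sibling of $x\uh(n+1)$ the mass $\bM(x\uh n)-\bM(x\uh(n+1))$, distributed so as to dominate $\bM$ there, and give $x$ the mass $\lim_n\bM(x\uh n)$. Now apply Proposition~\ref{prop:semi}.
\end{proof}

\subsection*{Dynamical coin tossing}

Start with a sequence of fair coins, and toss each one again at rate $1$, independently of the others. Benjamini, H\"aggstr\"om, Peres, and Steif \cite{BHPS} showed that some almost sure properties of a random sequence fail at exceptional times of this process, while others hold at all times. We can describe exactly which sequences appear. Let $H(\sigma,x)$ be the Hamming distance between $\sigma$ and $x\uh|\sigma|$.

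\begin{cor}\label{cor:coins}
A sequence $x$ is visited by a Martin-L\"of random path of dynamical coin tossing if and only if
\[
\sum_{\sigma\colon H(\sigma,x)\leq|\sigma|/2}\frac{2^{|\sigma|-K(\sigma)}}{(|\sigma|+1)\binom{|\sigma|}{H(\sigma,x)}}<\infty.
\]
\end{cor}
\begin{proof}
After time $s$, each bit has changed with probability $p=(1-e^{-s})/2$. Writing $n=|\sigma|$ and $H=H(\sigma,x)$, we get
\[
G\one_{[\sigma]}(x)=4\int_0^{1/2}p^H(1-p)^{n-H}\,dp.
\]
If $H\leq n/2$, then this integral is at least half of the integral over $[0,1]$, which equals $1/\big((n+1)\binom nH\big)$. If $H>n/2$, then the integrand is at most $2^{-n}$, so these strings contribute a finite amount to \eqref{eq:series}.
\end{proof}

\subsection*{The graph of Brownian motion}

Let $p_s(y)=(2\pi s)^{-d/2}e^{-|y|^2/2s}$. Below, $Q$ ranges over the dyadic cubes in $[0,1]\times\R^d$, and $|Q|$ is the volume of $Q$.

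\begin{cor}\label{cor:graph}
Let $0<\tau<1$ and $x\in\R^d$. There is a Martin-L\"of random Brownian path $B$ with $B(\tau)=x$ if and only if
\[
\sum_Q\frac{2^{-K(Q)}}{|Q|}\iint_Qp_{|s-\tau|}(y-x)\,ds\,dy<\infty.
\]
\end{cor}
\begin{proof}
Take $X_s=(s,B(s))$, $\zeta=1$, $S=[0,1]\times\R^d$, and $E=(0,1)\times\R^d$. Then $m$ has density $p_s(y)$. Let $z=(\tau,x)$. Under $\PP^z$, the path is a Brownian bridge to $x$ followed by a Brownian motion. So Definition~\ref{def:process} is satisfied, and $Gf(z)=\int gf\,dm$, where
\[
g(s,y)=\begin{cases}p_{\tau-s}(x-y)/p_\tau(x)&\text{if }s<\tau,\\ p_{s-\tau}(y-x)/p_s(y)&\text{if }s>\tau.\end{cases}
\]
The proof of \eqref{eq:gacs} works for dyadic cubes, up to an $m$-null set. Hence $G\bt(z)<\infty$ if and only if $\sum_Q2^{-K(Q)}m(Q)^{-1}\int_Qg\,dm<\infty$.

Near $z$, the density of $m$ lies between positive constants, and $g$ is comparable to $p_{|s-\tau|}(y-x)$. Outside any neighborhood of $z$, both of these functions are bounded. (For $s>\tau$, note that $p_\tau(x)g(s,y)$ is the value at $x$ of the Gaussian density with mean $\tau y/s$ and variance $\tau(s-\tau)/s$.) Fix a small ball about $z$. All but finitely many cubes lie inside it or miss the concentric ball of half the radius, and every term of both series is finite. So the two series converge together.
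\end{proof}

The case $d=1$ and $x=0$ is the zero-time problem of Allen, Bienvenu, and Slaman.

\subsection*{Both directions of time are needed}

We finish with Theorem~\ref{thm:oneway}. Let $L$ be the stable subordinator of index $1/2$, reduced modulo $1$. Before reduction, $L_\zeta$ has a positive decreasing density that is asymptotic to a multiple of $z^{-1/2}$ as $z\to0$. So if we view functions on the circle as periodic functions on $\R$, then $Rf$ and $\hat Rf$ are comparable, respectively, to $\Phi_+f$ and $\Phi_-f$, where
\[
\Phi_\pm f(x)=\int_0^1f(x\pm z)\,z^{-1/2}\,dz.
\]

The idea is to enumerate a set of small capacity from left to right. To raise $\Phi_+\bt$, the test must put mass ahead of the enumeration, and we steer the enumeration away from that mass.

\begin{lem}\label{lem:game}
Let $J=[a,a+r]$ be a dyadic interval with $r\leq1/2$, let $\epsilon>0$ be rational, and let $N\geq1$. Uniformly in these data, there is an effectively open set $V$ with $\Cp(V)\leq C/N$, for an absolute constant $C$, and with the following property. If $\int_a^{a+2r}\bt<\epsilon\sqrt r/5$, then some $x\in J\cap V$ satisfies
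\[
\int_x^{a+2r}\bt(y)(y-x)^{-1/2}\,dy\leq\epsilon.
\]
\end{lem}
\begin{proof}
Let $0=t_0\leq t_1\leq\cdots$ be a computable sequence of rational step functions, supported in $[a,a+2r]$, that converges to $\bt$ almost everywhere on that interval. Put
\[
v_n(x)=\int_x^\infty t_n(y)(y-x)^{-1/2}\,dy.
\]
These functions are continuous. They and their antiderivatives are semialgebraic, so the comparisons below are decidable.

We maintain a stage $n$ and a list of nonoverlapping \emph{pending} intervals of two kinds. A \emph{cell} of level $j$ has length $r4^{-j}$, and a \emph{zone} of level $j$ has length $2r4^{-j}$. Both have weight $2^{-j}$. Start with $n=0$ and the single cell $J$ of level $0$. Repeatedly act on the leftmost pending interval, as follows.
\begin{itemize}
\item A cell of level $j<N$ is replaced by its two halves, which are zones of level $j+1$.
\item A zone of level $j$ is replaced by a half on which the average of $v_n$ is least, which is a cell of level $j$.
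\item For a cell of level $N$, enumerate into $V$ the concentric open interval of three times its length. Then increase $n$ until $v_n>\epsilon$ on the cell, and delete the cell. This wait may last forever.
\end{itemize}

To bound $\Cp(V)$, complete any unmade choices arbitrarily, obtaining a binary tree of cells with $2^N$ leaves. Let $f$ be the uniform probability density on the interiors of the leaves. Let $x\in V$ lie in the enlargement of a given leaf. For $1\leq j\leq N$, the sibling of that leaf's ancestor of level $j$ has mass $2^{-j}$ and lies within distance $8r4^{-j}$ of $x$. Therefore
\[
\Phi_+f(x)+\Phi_-f(x)\geq N(8r)^{-1/2}\geq N/2.
\]
By Lemma~\ref{lem:ineq}(ii), $\Cp(V)\leq C/N$.

Now let $\pi$ be the measure that spreads the weight of each pending interval uniformly over it. Consider
\[
\Psi=\int v_n\,d\pi+\epsilon\cdot(\text{total weight deleted}).
\]
Initially $\Psi=0$, and neither replacing nor deleting an interval increases $\Psi$. So $\Psi$ can grow only when $n$ increases. At such a moment the list consists of one cell of level $N$, followed by zones of strictly decreasing levels. We claim that, for every $y$,
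\begin{equation}\label{eq:five}
\int_{x<y}(y-x)^{-1/2}\,d\pi(x)\leq5/\sqrt r.
\end{equation}
A single pending interval contributes at most $2/\sqrt r$. Use this bound for the two rightmost pending intervals that begin to the left of $y$. If there are more, then the left one of these two is a zone, say of level $j$. The remaining intervals have total weight at most $2^{-j}$ and lie at distance at least $2r4^{-j}$ from $y$. They contribute at most $1/\sqrt r$, which proves \eqref{eq:five}.

By \eqref{eq:five} and Fubini's theorem, passing from $n$ to $n+1$ increases $\Psi$ by at most $(5/\sqrt r)\int(t_{n+1}-t_n)$. Under the hypothesis of the lemma, it follows that $\Psi<\epsilon$ throughout. If every cell of level $N$ were deleted, we would have $\Psi=\epsilon$. So we wait forever at some cell. By compactness, that cell contains a point $x$ with $v_n(x)\leq\epsilon$ for all $n$.
\end{proof}

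\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
Write $V(J,\epsilon,N)$ for the set given by Lemma~\ref{lem:game}. Apply Lemma~\ref{lem:tests}(ii) to all of these sets, with weights $N2^{-K(J,\epsilon,N)}$. This gives a $c>0$ such that
\[
\bT_*\geq cN2^{-K(J,\epsilon,N)}\quad\text{on }V(J,\epsilon,N).
\]
For fixed $J$ and $\epsilon$, this lower bound tends to infinity as $N$ runs through the powers of $2$.

Assume, for a contradiction, that every $x$ with $\Phi_+\bt(x)<\infty$ is visited. We choose nested closed intervals $I_k$ of length at most $2^{-k}$ and points $x_k$ in their interiors, such that $\bT_*>k$ on $I_k$ and
\[
\Phi_+\bt(x_{k+1})\leq\Phi_+\bt(x_k)+2^{-k}<\infty.
\]
Since $\Phi_+\bt$ is finite almost everywhere and $\bT_*\geq1$, we can choose $x_0$ and $I_0$.

Suppose that $x_k$ and $I_k$ are given. By our assumption and Theorem~\ref{thm:main}, both $\Phi_+\bt(x_k)$ and $\Phi_-\bt(x_k)$ are finite. Hence $\int_{x_k-2r}^{x_k+2r}\bt=o(\sqrt r)$ as $r\to0$. So there is a dyadic interval $J=[a,a+r]$ in the interior of $I_k$ such that
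\[
a+r\leq x_k<a+2r\qquad\text{and}\qquad\int_a^{a+2r}\bt<2^{-k}\sqrt r/5.
\]
Choose $N$ so that $\bT_*>k+1$ on $V=V(J,2^{-k},N)$. Let $x_{k+1}\in J\cap V$ be the point given by Lemma~\ref{lem:game}. The values $y<a+2r$ contribute at most $2^{-k}$ to $\Phi_+\bt(x_{k+1})$. Since $x_{k+1}\leq x_k<a+2r$, the remaining values contribute at most $\Phi_+\bt(x_k)$. Let $I_{k+1}\subseteq I_k\cap V$ be a small closed interval about $x_{k+1}$.

The limit $x$ of the points $x_k$ has $\bT_*(x)=\infty$. On the other hand, $\Phi_+\bt$ is lower semicontinuous, so $\Phi_+\bt(x)\leq\Phi_+\bt(x_0)+2<\infty$. This contradicts our assumption.
\end{proof}

\end{document}
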